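# Edge element approximation of the electromagnetic Steklov problem up to the essential spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steklov eigenvalues of Maxwell's equations have been proposed as target signatures in inverse scattering. Their computation is delicate because they can accumulate both at infinity and at zero, and the convergence of edge elements has remained open. In this paper, we prove that the standard Nédélec discretization is spectrally correct. The result holds on every Lipschitz polyhedron, for bounded measurable complex coefficients, on all shape-regular tetrahedral meshes, and for the $h$-, $p$- and $hp$-versions. For real, piecewise Lipschitz coefficients, a non-resonant frequency and a fixed degree, we further obtain an estimate that is uniform along both branches of the spectrum: the $k$-th eigenvalue is approximated with relative error $O((kh^2)^s)$, $s>0$, for all $k\lesssim h^{-2}$. This range of $k$ is optimal. The proofs rest on curl-preserving liftings that are also accurate on the boundary.

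## 1 Introduction

Steklov eigenvalues entered inverse scattering through the work of Cakoni et al. [2016], and Camaño et al. [2017] transferred them to Maxwell's equations. The latter authors found that on a ball one sequence of eigenvalues tends to infinity and a second one to zero. As this rules out a compact solution operator, they modified the boundary condition. Finite element methods for the modified problem have been analyzed by Gong et al. [2021], Halla [2021] and Gong [2022].

For the original problem, however, we know of no finite element method that has been shown to converge. The closest result is due to Halla [2021]. He identified zero as the essential spectrum and proved convergence conditionally on projections that commute with both the curl and the tangential trace. He left their existence open.

We settle the convergence question with an idea that Boon et al. [2024] developed for the Stokes problem. They write the Navier slip condition as a Robin condition whose coefficient has no sign. To control the boundary term, they show that a curl-preserving lifting, a variant of the Hodge mapping of Hiptmair [2002], stays close to the discrete field in $L^2$ of the boundary as well. A stable test function can then be constructed at the continuous level and carried back to the finite element space.

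The Steklov condition is a Robin condition of the same kind, but gradients are now part of the unknown, and on gradients the boundary term is not compact. We therefore add a second lifting, which preserves traces. This leads to spectral correctness (Theorems 4.3 and 4.4). We then let the lifting depend on the spectral parameter, and obtain estimates that remain valid down to a distance of order $h$ from the essential spectrum (Theorem 5.6).

**Outline.** Section 2 states the problem and relates it to earlier work. Section 3 contains the variational formulation. In Section 4 we prove stability and convergence of the discretization, and in Section 5 the uniform estimates. A polynomial extension result is deferred to Appendix A.

## 2 The Steklov problem as a Robin problem

Let $\Omega\subset\mathbb R^3$ be a bounded, connected Lipschitz polyhedron of arbitrary topology, with boundary $\Gamma$ and outer normal $n$. Let $\omega>0$, and let $\varepsilon,\mu^{-1}\in L^\infty(\Omega;\mathbb C^{3\times3})$ have uniformly positive definite Hermitian parts. We seek $\lambda\in\mathbb C$ and $u\ne0$ such that
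$$
\begin{aligned}
\operatorname{curl}\mu^{-1}\operatorname{curl}u-\omega^2\varepsilon u&=0&&\text{in }\Omega,\\
n\times\mu^{-1}\operatorname{curl}u+\lambda u_T&=0&&\text{on }\Gamma,
\end{aligned}\tag{2.1}
$$
where $u_T=(n\times u)\times n$. For $\mu=I$, this is the boundary condition of Boon et al. [2024] with Robin coefficient $-\lambda$.

**Remark 2.1 (Impedance problems).** For absorbing values of $\lambda$, the associated source problem is the impedance problem. Its discretization is studied in [Monk, 2003, Ch. 7] and [Gatica and Meddahi, 2012], and, for the $hp$-version in smoother settings, in [Melenk and Sauter, 2022] and [Melenk and Wörgötter, 2026]. These results do not cover $\lambda<0$, where the volume and boundary terms have opposite signs on gradients. For real coefficients, the eigenvalues that accumulate at zero lie exactly there.

**Remark 2.2 (Trace-commuting projections).** The hypothesis in [Halla, 2021], as stated in Assumption 4.2 of the arXiv version, cannot be satisfied. It asks for an $L^2(\Omega)$-bounded projection $\pi$ onto the discrete space with $(\pi u)_T=\pi^\Gamma u_T$ for some linear $\pi^\Gamma$. The map $u\mapsto(\pi u)_T$ is then continuous on $L^2(\Omega)^3$ and vanishes on $C_c^\infty(\Omega)^3$. Hence every discrete field would have zero tangential trace.

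## 3 Variational formulation of the continuous problem

### 3.1 Functional setting

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Gamma)$. The norms of $L^2(U)$ and $H^s(U)$ are $\|\cdot\|_U$ and $\|\cdot\|_{s,U}$, and that of $H(\operatorname{curl},\Omega)$ is $\|\cdot\|_{\rm curl}$. The energy space is
$$
X=\{u\in H(\operatorname{curl},\Omega):u_T\in L^2(\Gamma)^3\},\qquad\|u\|_X^2=\|u\|_{\rm curl}^2+\|u_T\|_\Gamma^2 .
$$
For $p\in H^1(\Omega)$, we have $\nabla p\in X$ exactly when $p|_\Gamma\in H^1(\Gamma)$, and then $(\nabla p)_T=\nabla_\Gamma p$.

**Theorem 3.1.**

1. *$C^\infty(\overline\Omega)^3$ is dense in $X$.*
2. *There are linear operators $R,\Phi$ on $H(\operatorname{curl},\Omega)$ such that $u=Ru+\nabla\Phi u$ and, for $0\le s\le1$,*
$$\|Ru\|_{1+s,\Omega}+\|\Phi u\|_{1+s,\Omega}\le C(\|u\|_{s,\Omega}+\|\operatorname{curl}u\|_{s,\Omega}).$$
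3. *The harmonic extension $E:H^\sigma(\Gamma)\to H^{\sigma+1/2}(\Omega)$ is bounded for $\frac12\le\sigma\le1$.*

*Proof.* See, in this order, [Ben Belgacem et al., 1997], [Costabel and McIntosh, 2010, Sect. 4] and [Jerison and Kenig, 1995]. ∎

The operator $R$ is our first curl-preserving lifting. Since $\nabla_\Gamma\Phi u=u_T-(Ru)_T$, we have $\|\Phi u\|_{1,\Gamma}\le C\|u\|_X$. Therefore
$$
Wu=\nabla E(\Phi u|_\Gamma),\qquad Gu=u-Ru-Wu\in\nabla H_0^1(\Omega)
$$
define bounded operators on $X$. By Theorem 3.1 and Rellich's theorem,
$$
u\mapsto Ru,\quad u\mapsto(Ru)_T,\quad u\mapsto Wu\quad\text{are compact from }X\text{ to }L^2. \tag{3.1}
$$
The first two maps are compact on $H(\operatorname{curl},\Omega)$ as well.

### 3.2 The Fredholm property

We introduce the sesquilinear forms
$$
c(u,v)=(\mu^{-1}\operatorname{curl}u,\operatorname{curl}v),\qquad m(u,v)=\omega^2(\varepsilon u,v),\qquad b(u,v)=\langle u_T,v_T\rangle,
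$$
and $a_\lambda=c-m-\lambda b$. We abbreviate $c(u,u)$ by $c(u)$, and likewise for other forms. The weak form of (2.1) is to find $\lambda$ and $0\ne u\in X$ with
$$
a_\lambda(u,v)=0\qquad\forall v\in X. \tag{3.2}
$$

The next result and its three-term sign change are due to Halla [2021]. We need the version based on $R$, $W$ and $G$.

**Lemma 3.2.** *For $\lambda\ne0$ let $T_\lambda=R-\bar\lambda^{-1}W-G$. Then*
$$
a_\lambda(u,T_\lambda v)=\tilde a(u,v)+k_\lambda(u,v), \tag{3.3}
$$
*where $\tilde a=c+m+b$ is coercive on $X$ and $k_\lambda$ is compact. The operator induced by $a_\lambda$ is Fredholm of index zero.*

*Proof.* Since $\operatorname{curl}Rv=\operatorname{curl}v$ and $(Wv)_T=v_T-(Rv)_T$,
$$
\begin{aligned}
a_\lambda(u,Rv)&=c(u,v)-m(u,Rv)-\lambda b(u,Rv),\\
-\lambda^{-1}a_\lambda(u,Wv)&=b(u,v)-b(u,Rv)+\lambda^{-1}m(u,Wv),\\
-a_\lambda(u,Gv)&=m(u,v)-m(u,Rv)-m(u,Wv).
\end{aligned}
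$$
Adding these and using (3.1) gives (3.3). Thus the operator has closed range and finite-dimensional kernel. The adjoint form has the same structure, so the operator is Fredholm. Deforming $(\varepsilon,\mu^{-1},\lambda)$ to $(I,I,1)$ within the admissible class makes it self-adjoint, so its index is zero. ∎

Let $\Sigma$ be the set of nonzero eigenvalues. From now on we exclude the degenerate case $\Sigma=\mathbb C\setminus\{0\}$, which cannot occur for passive media with unique continuation [Halla, 2021]. By the analytic Fredholm theorem, $\Sigma$ is then discrete in $\mathbb C\setminus\{0\}$.

## 4 A priori analysis of the discrete problem

We consider conforming, uniformly shape-regular tetrahedral meshes of $\Omega$ with maximal diameter $h$. Quasi-uniformity is not assumed. Let $Q_h$ be the Lagrange space of degree $r\ge1$. Let $V_h$ be the Nédélec space $\mathcal P_r^-\Lambda^1$ of the first kind or, for $r\ge2$, the space $\mathcal P_{r-1}\Lambda^1$ of the second kind. In both cases $\nabla Q_h\subset V_h\subset X$. The discretization parameter is
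$$\delta=h/r\le1,$$
and all constants in this section are independent of $h$ and $r$. The discrete problem is to find $\lambda_h$ and $0\ne u_h\in V_h$ with
$$
a_{\lambda_h}(u_h,v_h)=0\qquad\forall v_h\in V_h. \tag{4.1}
$$

### 4.1 Stability

We recall two tools, which we combine as in [Boffi et al., 2011]. The regularized Poincaré operator of [Costabel and McIntosh, 2010, Sect. 3] on the reference tetrahedron is a right inverse of the curl on divergence-free fields. It is bounded from $L^2$ to $H^1$ and maps $\mathcal P_{r-1}^3$ into $\mathcal P_r^-\Lambda^1$. By scaling, each $v_h\in V_h$ can be written on each element $K$ as
$$
v_h=y_K+\nabla q_K,\quad q_K\in\mathcal P_r,\qquad
h_K^{-1}\|y_K\|_K+h_K^{-1/2}\|y_K\|_{\partial K}+|y_K|_{1,K}\le C\|\operatorname{curl}v_h\|_K. \tag{4.2}
$$

Next, let $\Pi$ be the scalar projection-based interpolation of [Melenk and Rojik, 2020, Sect. 2], defined on a regular reference tetrahedron. It maps continuous, elementwise $H^2$ functions into $Q_h$. With $\delta_K=h_K/r$, their three- and two-dimensional estimates give, for each face $F$ of $K$,
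$$
\|\varphi-\Pi\varphi\|_K+\delta_K\|\nabla(\varphi-\Pi\varphi)\|_K+\delta_K^{3/2}\|\nabla_F(\varphi-\Pi\varphi)\|_F
\le C\delta_K^2\min_{q\in\mathcal P_r}|\varphi-q|_{2,K}. \tag{4.3}
$$
Smooth fields can be approximated componentwise by $\Pi$ of degree $r-1$ if $r\ge2$, and by Whitney interpolation if $r=1$. Hence Theorem 3.1 yields
$$
\operatorname{dist}_X(v,V_h)\to0\quad\text{as }\delta\to0,\qquad\forall v\in X. \tag{4.4}
$$

The following lemma, proved in Appendix A, says that the trace-preserving lifting $E$ almost stays in the discrete space.

**Lemma 4.1.** *Every $g\in Q_h|_\Gamma$ has an extension $q_h\in Q_h$ with $\|\nabla(Eg-q_h)\|\le C\delta^{1/8}\|g\|_{1,\Gamma}$.*

We can now extend the boundary estimate of Boon et al. [2024] to all three components.

**Lemma 4.2.** *Every $v_h\in V_h$ is a sum $z_h+w_h+g_h$ of fields in $V_h$, with $\operatorname{curl}z_h=\operatorname{curl}v_h$, $g_h\in\nabla H_0^1(\Omega)$ and*
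$$
\|Rv_h-z_h\|_X\le C\delta^{1/2}\|v_h\|_{\rm curl},\qquad
\|Wv_h-w_h\|_X+\|Gv_h-g_h\|_X\le C\delta^{1/8}\|v_h\|_X .
$$

*Proof.* Let $p=\Phi v_h$. By (4.2), $\nabla(p-q_K)=y_K-Rv_h$ on $K$, so $|p-q_K|_{2,K}\le C|Rv_h|_{1,K}$. Thus $p\in H^1(\Omega)$ is elementwise $H^2$, and therefore continuous. By (4.3), $p_h=\Pi p$ satisfies
$$
\|p-p_h\|_{1,\Omega}+\|p-p_h\|_{1,\Gamma}\le C\delta^{1/2}\|v_h\|_{\rm curl}.
$$
Put $z_h=v_h-\nabla p_h$. Then $z_h-Rv_h=\nabla(p-p_h)$, which gives the first bound.

Let $q_h$ be the extension of $p_h|_\Gamma$ from Lemma 4.1, and put $w_h=\nabla q_h$ and $g_h=\nabla(p_h-q_h)$. Then
$$
Wv_h-w_h=\nabla E\big((p-p_h)|_\Gamma\big)+\nabla\big(E(p_h|_\Gamma)-q_h\big).
$$
The $X$-norm of the first term is at most $C\|p-p_h\|_{1,\Gamma}$. The second has zero tangential trace and norm at most $C\delta^{1/8}\|p_h\|_{1,\Gamma}\le C\delta^{1/8}\|v_h\|_X$. The bound for $g_h$ follows because the three errors sum to zero. ∎

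**Theorem 4.3 (Stability).** *Let $Z\subset\mathbb C\setminus(\Sigma\cup\{0\})$ be compact. There are $\delta_0,\beta>0$ such that, for $\delta\le\delta_0$ and $\lambda\in Z$,*
$$
\inf_{u_h\in V_h}\sup_{v_h\in V_h}\frac{|a_\lambda(u_h,v_h)|}{\|u_h\|_X\|v_h\|_X}\ge\beta .
$$
*In particular, $Z$ contains no discrete eigenvalue.*

*Proof.* Otherwise there are discrete spaces $V_i$ with $\delta_i\to0$, parameters $\lambda_i\to\lambda\in Z$, and $u_i\in V_i$ with $\|u_i\|_X=1$, such that the norm of $a_{\lambda_i}(u_i,\cdot)$ on $V_i$ tends to zero. The same then holds for $a_\lambda(u_i,\cdot)$. By (4.4), every weak limit of $u_i$ solves (3.2), so $u_i\rightharpoonup0$.

Lemma 4.2 provides $v_i\in V_i$ with $\|T_\lambda u_i-v_i\|_X\to0$. Hence $a_\lambda(u_i,T_\lambda u_i)\to0$. By compactness, $k_\lambda(u_i)\to0$. Now (3.3) gives $\tilde a(u_i)\to0$, contradicting coercivity. ∎

### 4.2 Spectral convergence and error estimates

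Fix $\lambda\in\Sigma$ and an open disc $U$ centered at $\lambda$ whose closure contains neither $0$ nor another eigenvalue. For $\zeta\in\partial U$, define $S(\zeta):X\to X$ by $a_\zeta(S(\zeta)f,v)=b(f,v)$ for all $v\in X$, and put
$$
P=-\frac1{2\pi i}\oint_{\partial U}S(\zeta)\,d\zeta,\qquad
\mathcal N=-\frac1{2\pi i}\oint_{\partial U}(\zeta-\lambda)S(\zeta)\,d\zeta .
$$
For fixed $\zeta_0\in\partial U$, we have $S(\zeta)=(I-(\zeta-\zeta_0)S(\zeta_0))^{-1}S(\zeta_0)$. So $P$ is the Riesz projection of $S(\zeta_0)$ for the isolated eigenvalue $(\lambda-\zeta_0)^{-1}$. Its range $\mathcal E$ is the generalized eigenspace, which has finite dimension $\nu$ by Lemma 3.2. The operator $\mathcal N$ is nilpotent on $\mathcal E$, and its order $\alpha$ is the ascent of $\lambda$.

For small $\delta$, Theorem 4.3 allows us to define the Galerkin analogues $S_h(\zeta):X\to V_h$, $P_h$, $\mathcal N_h$ and $\mathcal E_h$. The eigenvalues of $\lambda+\mathcal N_h$ on $\mathcal E_h$ are the discrete eigenvalues in $U$, with their algebraic multiplicities. Integrating the defining equations gives
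$$
a_\lambda(u,v)=b(\mathcal Nu,v),\qquad a_\lambda(u_h,v_h)=b(\mathcal N_hu_h,v_h) \tag{4.5}
$$
for $u\in\mathcal E$, $v\in X$, $u_h\in\mathcal E_h$ and $v_h\in V_h$. A star marks the objects of the adjoint problem. We set
$$e_h=\max_{u\in\mathcal E,\ \|u\|_X=1}\operatorname{dist}_X(u,V_h),$$
and define $e_h^*$ in the same way from $\mathcal E^*$. Both tend to zero by (4.4).

**Theorem 4.4 (Spectral convergence).** *For sufficiently small $\delta$, the disc $U$ contains exactly $\nu$ discrete eigenvalues $\lambda_{h,1},\dots,\lambda_{h,\nu}$. The gap between $\mathcal E$ and $\mathcal E_h$ in $X$ is at most $Ce_h$, and*
$$
\Big|\lambda-\frac1\nu\sum_{i=1}^\nu\lambda_{h,i}\Big|+\max_i|\lambda-\lambda_{h,i}|^\alpha\le Ce_he_h^* .
$$

*Proof.* We follow the strategy of Descloux et al. [1978] for non-compact operators. By Theorem 4.3, the Galerkin solutions are quasi-optimal, so
$$
\|(P-P_h)f\|_X\le C\max_{\zeta\in\partial U}\operatorname{dist}_X(S(\zeta)f,V_h). \tag{4.6}
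$$
As $S(\zeta)\mathcal E\subset\mathcal E$, we obtain $\|f-P_hf\|_X\le Ce_h\|f\|_X$ on $\mathcal E$. Hence $P_h$ is injective on $\mathcal E$.

For the converse, observe that
$$
a_\zeta\big(S(\zeta)f+\zeta^{-1}Wf,v\big)=b(Rf,v)-\zeta^{-1}m(Wf,v).
$$
By (3.1), $S(\zeta)+\zeta^{-1}W$ is compact, and it is norm-continuous in $\zeta$. The convergence in (4.4) is uniform on compact sets, and Lemma 4.2 controls $\operatorname{dist}_X(Wf_h,V_h)$ for $f_h\in V_h$. So (4.6) shows that the norm of $P-P_h$ on $V_h$ tends to zero. Hence $P$ is injective on $\mathcal E_h$. This proves $\dim\mathcal E_h=\nu$ and the bound for the gap.

Let $J:\mathcal E\to\mathcal E_h$ be the inverse of $P|_{\mathcal E_h}$. Since $Ju-u=(I-P)Ju$, the gap bound gives $\|Ju-u\|_X\le Ce_h\|u\|_X$. Put $M=J^{-1}\mathcal N_hJ$. For $u\in\mathcal E$, the residual
$$\varrho(v)=a_\lambda(Ju,v)-b(JMu,v)$$
vanishes on $V_h$. Subtracting the first identity in (4.5) shows that
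$$\|\varrho\|_{X'}\le C(e_h+\|M-\mathcal N\|)\|u\|_X.$$

We have $b(Pf,g)=b(f,P^*g)$, and $a_\lambda(f,u^*)=b(f,\mathcal N^*u^*)$ for $u^*\in\mathcal E^*$. Thus $b(f,u^*)$ and $a_\lambda(f,u^*)$ depend only on $Pf$, and
$$
|b((\mathcal N-M)u,u^*)|=|\varrho(u^*)|\le Ce_h^*(e_h+\|M-\mathcal N\|)\|u\|_X\|u^*\|_X .
$$
The pairing $b$ is non-degenerate on $\mathcal E\times\mathcal E^*$. Indeed, if $u\in\mathcal E$ annihilates $\mathcal E^*$, then $b(u,\cdot)=0$ on $X$, so $u=Pu=0$. It follows that $\|M-\mathcal N\|\le Ce_he_h^*$ for small $\delta$. Taking the trace bounds the mean. Finally, $|\lambda_{h,i}-\lambda|^\alpha\le\|M^\alpha-\mathcal N^\alpha\|\le C\|M-\mathcal N\|$. ∎

Theorems 4.3 and 4.4 exclude both spurious and missing eigenvalues. For smooth $\mathcal E$ and $\mathcal E^*$ and first-kind elements of fixed degree, the bound is $O(h^{2r})$.

## 5 Uniform estimates in the self-adjoint case

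The constants in Section 4 depend on the eigenvalue under consideration. We now remove this dependence. In this section $r$ is fixed, and we assume:

- **(H1)** $\varepsilon$ and $\mu$ are real symmetric, and Lipschitz on each cell of a finite partition of $\Omega$ into Lipschitz polyhedra. The mesh need not resolve the partition.
- **(H2)** The form $a_0$ has trivial kernel on $H(\operatorname{curl},\Omega)$ and on $H_0(\operatorname{curl},\Omega)$.

Assumption (H2) excludes only a discrete set of frequencies. The constants $C$ and $\kappa>0$ below are independent of $h$ and of the spectral parameter.

### 5.1 A lifting adapted to the spectral parameter

Write $\lambda=\pm t$ with $t=e^{\pm x}$, $x\in\mathbb R$, and let $\ell=\min\{t,1/t\}=e^{-|x|}$. According to the sign, we split $a_\lambda=N-D$ and choose a closed subspace $\mathcal G\subset X$:

| sign | $N$ | $D$ | $\mathcal G$ |
|---|---|---|---|
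| $+$ | $c$ | $m+tb$ | $X\cap\nabla H^1(\Omega)$ |
| $-$ | $c+tb$ | $m$ | $\nabla H_0^1(\Omega)$ |

In both cases $N$ vanishes on $\mathcal G$, and $(\cdot,\cdot)_{(t)}=N+D=c+m+tb$ is an inner product on $X$. Let $Y$ be the orthogonal complement of $\mathcal G$, and let $L:X\to Y$ be the orthogonal projection. This lifting preserves the curl, and for the negative sign also the tangential trace.

Define the self-adjoint operator $\Theta$ by
$$(\Theta f,v)_{(t)}=D(f,v)\qquad\forall v\in X.$$
It satisfies $0\le\Theta\le I$, equals the identity on $\mathcal G$, and leaves $Y$ invariant. Moreover,
$$
a_\lambda(u,v)=((I-2\Theta)u,v)_{(t)}. \tag{5.1}
$$
Finally, let $\mathcal G_h=\mathcal G\cap V_h$, and let $Y_h$ be its orthogonal complement in $V_h$.

We use the following shift theorem, see [Bonito et al., 2013]. Let $O\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz domain. Let $A$ be symmetric, uniformly positive definite and piecewise Lipschitz. Then, for all sufficiently small $s\in(0,\frac12)$, multiplication by $A$ is bounded on $H^s(O)^d$, and
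$$
\|\varphi\|_{1+s,O}\le C\|\operatorname{div}A\nabla\varphi\|_{s-1,O}\qquad\forall\varphi\in H_0^1(O). \tag{5.2}
$$
We fix one $s$ that works for $\varepsilon$, for $\mu$, and for the finitely many charts in the next proof.

**Lemma 5.1.** *Let $u\in X$.*

*(a) If $\operatorname{div}\varepsilon u=0$ or $\operatorname{div}\mu u=0$, then $\ell^s\|u\|_{s,\Omega}\le C\min\{\|u\|_{(t)},\|u\|_{(1/t)}\}$.*

*(b) If $t|b(u,\nabla q)|\le M_0\|\nabla q\|$ for all $\nabla q\in X$, then $t^{1/2}\ell^s\|u_T\|_{s,\Gamma}\le C(\|u\|_{(t)}+M_0)$.*

*Proof.* (a) Suppose $\operatorname{div}\varepsilon u=0$; the other case is identical. Then $\operatorname{div}\varepsilon Gu=-\operatorname{div}\varepsilon(Ru+Wu)$. By (5.2), Theorem 3.1 and interpolation,
$$
\|u\|_{s,\Omega}\le C\big(\|Ru\|_{s,\Omega}+\|\Phi u\|_{1/2+s,\Gamma}\big)\le C\|u\|_{\rm curl}^{1-2s}\|u\|_X^{2s}.
$$
Both weighted norms dominate $\|u\|_{\rm curl}$ and $\ell^{1/2}\|u\|_X$.

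(b) We first show that tangential fields satisfy
$$
\|\xi\|_{s,\Gamma}\le C\big(\|\xi\|_\Gamma+\|\operatorname{curl}_\Gamma\xi\|_{s-1,\Gamma}+\|\operatorname{div}_\Gamma\xi\|_{s-1,\Gamma}\big). \tag{5.3}
$$
Locally, $\Gamma$ is the graph of a piecewise affine function over a disc $O$. Pull $\xi$ back as a one-form and multiply by a cutoff. The resulting field $\tilde\xi$ has $\operatorname{curl}\tilde\xi$ and $\operatorname{div}A\tilde\xi$ bounded in $H^{s-1}$ by the right-hand side of (5.3), with $A$ piecewise constant.

Using the Newton potential of $\operatorname{curl}\tilde\xi$, write $\tilde\xi=\xi_0+\nabla\varphi$ with $\xi_0\in H^s(O)^2$ and $\varphi\in H^1(O)$ of mean zero. Then $\operatorname{div}A\nabla\varphi\in H^{s-1}(O)$. Applying (5.2) to $\chi\varphi$, where $\chi\in C_c^\infty(O)$ equals one near the support of $\tilde\xi$, proves (5.3).

Now let $d$ be $\operatorname{curl}_\Gamma u_T$ or $\operatorname{div}_\Gamma u_T$. In both cases $\|d\|_{-1,\Gamma}\le\|u_T\|_\Gamma$. Furthermore,
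$$
\|\operatorname{curl}_\Gamma u_T\|_{-1/2,\Gamma}\le C\|\operatorname{curl}u\|,\qquad\|\operatorname{div}_\Gamma u_T\|_{-1/2,\Gamma}\le CM_0/t.
$$
The first bound is the normal trace theorem for $\operatorname{curl}u$. The second follows by taking $q$ harmonic. Interpolation gives
$$\ell^s\|d\|_{s-1,\Gamma}\le C(\|d\|_{-1,\Gamma}+\ell^{1/2}\|d\|_{-1/2,\Gamma}).$$
Insert this in (5.3), multiply by $t^{1/2}$, and use $t\ell\le1$ and $\ell/t\le1$. ∎

Let $I_h$ be the operator of Scott and Zhang [1990] onto $Q_h$, with boundary faces assigned to boundary nodes. It preserves $H_0^1(\Omega)$. For $\nabla p\in X$,
$$
\begin{aligned}
\|\nabla(p-I_hp)\|^2&\le C\sum_K\min_{q\in\mathcal P_r}\|\nabla(p-q)\|_K^2,\\
\|\nabla_\Gamma(p-I_hp)\|_\Gamma^2&\le C\sum_{F\subset\Gamma}\min_{q\in\mathcal P_r}\|\nabla_\Gamma(p-q)\|_F^2 .
\end{aligned}\tag{5.4}
$$
Indeed, $I_h$ and its action on traces are projections that are stable in the respective seminorms, so they are quasi-optimal. Best errors localize by [Veeser, 2016]. The same argument applies on $\Gamma$: give each local minimizer the mean of $p$, bound the jumps by the trace and Poincaré inequalities, and average nodal values over the edge-connected stars.

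**Lemma 5.2.** *There is $C_*$ such that, for $h\le\ell$ and $\eta=C_*(h/\ell)^s$,*
$$
\min_{g_h\in\mathcal G_h}\|Lv_h-v_h-g_h\|_{(t)}\le\eta\|Lv_h\|_{(t)}\qquad\forall v_h\in V_h, \tag{5.5}
$$
$$
\min_{v_h\in V_h}\|\Theta f-v_h\|_{(t)}\le\eta\|f\|_{(t)}\qquad\forall f\in Y. \tag{5.6}
$$

*Proof.* We repeatedly use $(th)^{1/2}\le(h/\ell)^{1/2}\le(h/\ell)^s$. Every $u\in Y$ satisfies $\operatorname{div}\varepsilon u=0$. For the positive sign it also satisfies $tb(u,\nabla q)=-m(u,\nabla q)$, so Lemma 5.1(b) applies with $M_0=C\|u\|$.

To prove (5.5), write $u=Lv_h=v_h+\nabla p$, with $p\in H_0^1(\Omega)$ for the negative sign. Take $g_h=\nabla I_hp$. By (4.2), $\nabla(p+q_K)=u-y_K$ on $K$. Subtracting affine functions and using (5.4), we find
$$
\begin{aligned}
\|\nabla(p-I_hp)\|&\le C\big(h^s\|u\|_{s,\Omega}+h\|\operatorname{curl}u\|\big),\\
\|\nabla_\Gamma(p-I_hp)\|_\Gamma&\le C\big(h^s\|u_T\|_{s,\Gamma}+h^{1/2}\|\operatorname{curl}u\|\big).
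\end{aligned}
$$
For the negative sign the boundary error is zero. In either case Lemma 5.1 gives (5.5).

To prove (5.6), let $\|f\|_{(t)}=1$ and $u=\Theta f\in Y$. For the negative sign, $tb(u,\nabla q)=m(f-u,\nabla q)$. So both parts of Lemma 5.1 apply to $u$, for both signs.

The field $H=\mu^{-1}\operatorname{curl}u$ satisfies $\operatorname{div}\mu H=0$ and $\operatorname{curl}H=\omega^2\varepsilon(f-u)$. The natural boundary condition gives $|H_T|\le t(|f_T|+|u_T|)$. Hence $\|H\|_{(1/t)}\le C$, and Lemma 5.1(a) applies to $H$. Altogether,
$$
\|u\|_{s,\Omega}+\|\operatorname{curl}u\|_{s,\Omega}+t^{1/2}\|u_T\|_{s,\Gamma}\le C\ell^{-s}.
$$

Let $z=Ru$ and $p=\Phi u$. Then $\|z\|_{1,\Omega}\le C$ and $\|z\|_{1+s,\Omega}+\|p\|_{1+s,\Omega}\le C\ell^{-s}$. Whitney interpolation is bounded on $H^{1+s}$, reproduces constants, and preserves the curl of affine fields. The interpolant $z_h\in V_h$ of $z$ therefore satisfies
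$$
\|z-z_h\|_{\rm curl}\le Ch^s\|z\|_{1+s,\Omega},\qquad
\|(z-z_h)_T\|_\Gamma\le Ch^{1/2}\big(\|z\|_{1,\Omega}+h^s\|z\|_{1+s,\Omega}\big).
$$
Since $\nabla_\Gamma p=u_T-z_T$, (5.4) gives
$$
\|\nabla(p-I_hp)\|\le Ch^s\|p\|_{1+s,\Omega},\qquad
\|\nabla_\Gamma(p-I_hp)\|_\Gamma\le C\big(h^s\|u_T\|_{s,\Gamma}+h^{1/2}\|z\|_{1,\Omega}\big).
$$
The choice $v_h=z_h+\nabla I_hp$ proves (5.6). ∎

### 5.2 The auxiliary eigenvalues

Letting $h\to0$ in (5.6) shows that $\Theta$ is compact on $Y$. Let $\theta_1(x)\ge\theta_2(x)\ge\dots>0$ be its eigenvalues. Let $\theta_{j,h}(x)$ be the max–min values of $D(v)/\|v\|_{(t)}^2$ on $Y_h$, extended by zero for $j>\dim Y_h$.

By (5.1), the dimension of the eigenspace of (3.2) at $\lambda$ is the number of $j$ with $\theta_j(x)=\frac12$. The same holds for (4.1) and $\theta_{j,h}$. Locating eigenvalues as such crossings is a technique of Cakoni and Haddar [2009], which Halla [2019] applied to (2.1).

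On $X/\mathcal G$, the Rayleigh quotient equals $\hat D/(N+\hat D)$, where $\hat D(u)=\min_{g\in\mathcal G}D(u+g)$. This formula and its discrete analogue show that $\theta_j$ and $\theta_{j,h}$ are continuous and nondecreasing in $x$, for both signs.

The first estimate below is of the kind used for guaranteed Maxwell eigenvalue bounds [Gallistl and Olkhovskiy, 2023].

**Lemma 5.3.** *Let $h\le\ell$. Then $\theta_{j,h}\le\theta_j+\eta^2$ for all $j$. If $\theta_j\ge\frac12$, then also $\theta_{j,h}\ge\theta_j-4\eta^2$.*

*Proof.* The lifting $L$ is injective on $Y_h$, and $LY_h=LV_h$. Let $v_h\in Y_h$. Then $Lv_h-v_h$ is orthogonal to $\mathcal G_h$, so $g_h=0$ is the minimizer in (5.5). Since $N(Lv_h)=N(v_h)$,
$$
0\le D(v_h)-D(Lv_h)=\|Lv_h-v_h\|_{(t)}^2\le\eta^2\|v_h\|_{(t)}^2. \tag{5.7}
$$
Lift the span of the first $j$ discrete eigenvectors and use $\|Lv_h\|_{(t)}\le\|v_h\|_{(t)}$. The max–min principle gives the first claim.

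Let $\hat P$ be the orthogonal projection of $Y$ onto $LV_h$. As $L$ is a contraction fixing $Y$, (5.6) gives $\|(I-\hat P)\Theta\|\le\eta$ on $Y$. A unit vector $u$ in the span of the first $j$ eigenvectors equals $\Theta f$ with $\|f\|_{(t)}\le2$. Thus $e=u-\hat Pu$ has norm at most $2\eta$, and
$$
D(\hat Pu)\ge D(u)-2\big|((I-\hat P)\Theta u,e)_{(t)}\big|\ge\theta_j-4\eta^2 .
$$
We may assume that the right-hand side is positive. Then these vectors $\hat Pu$ span a $j$-dimensional subspace of $LY_h$, on which the Rayleigh quotient is at least $\theta_j-4\eta^2$. By (5.7), passing to the preimage in $Y_h$ does not decrease the quotient. ∎

The next lemma shows that the crossings are uniformly transversal. It also provides a point from which to count them.

**Lemma 5.4.** *There are $\vartheta\in(0,\frac14]$, $t_0\in(0,1)$ and $h_0>0$ with the following properties.*

*(a) If $\lambda=\pm t$, $\|u\|_{(t)}=1$ and $|a_\lambda(u,v)|\le2\vartheta\|v\|_{(t)}$ for all $v\in X$, then $tb(u)\ge\vartheta$.*

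*(b) Neither (3.2) nor, for $h\le h_0$, (4.1) has an eigenvalue in $(-\infty,-1/t_0]\cup[0,t_0]$.*

*Proof.* If either statement fails, we find real $\lambda_i$, spaces $V_i$ and fields $u_i\in V_i$ as follows. With $t_i=|\lambda_i|$, we have $\|u_i\|_{(t_i)}=1$, and the norm of $a_{\lambda_i}(u_i,\cdot)$ on $(V_i,\|\cdot\|_{(t_i)})$ tends to zero. Either $V_i=X$ for all $i$, or the $V_i$ are discrete spaces with $h_i\to0$. Along a subsequence, one of two cases occurs.

*Case 1: $t_i\to0$, and either $\lambda_i\ge0$ or $t_ib(u_i)\to0$.* By (4.4), weak limits of $u_i$ in $H(\operatorname{curl},\Omega)$ lie in the kernel of $a_0$. They vanish by (H2), so $Ru_i\to0$ in $L^2(\Omega)$ and $L^2(\Gamma)$. Testing with $Ru_i$, or with its substitute $z_h$ from Lemma 4.2, gives $c(u_i)\to0$. Testing with $u_i$ then gives $m(u_i)+\lambda_ib(u_i)\to0$. Hence $\|u_i\|_{(t_i)}\to0$, a contradiction.

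*Case 2: $\inf t_i>0$, and either $\lambda_i\to-\infty$ or $t_ib(u_i)\to0$.* Now $u_i$ is bounded in $X$ and its tangential trace tends to zero. Test with fields in $C_c^\infty(\Omega)^3$, or with their Whitney interpolants. Weak limits then lie in the kernel of $a_0$ on $H_0(\operatorname{curl},\Omega)$, so they vanish. By (3.1), $\|u_i-Gu_i\|\to0$. Testing with $Gu_i$, or with its substitute $g_h$, gives $m(u_i)\to0$. Testing with $u_i$ gives $c(u_i)-\lambda_ib(u_i)\to0$. Again $\|u_i\|_{(t_i)}\to0$. ∎

The eigenvalues of $\Theta$ in $(0,1)$ are isolated and of finite multiplicity, and the forms are analytic in $x$. So $\theta_j$ is piecewise analytic in this range, with analytic eigenvectors [Kato, 1976, Ch. VII]. Differentiate $D(u,v)=\theta_j(u,v)_{(t)}$ and take $v=u$ with $\|u\|_{(t)}=1$. This gives $\theta_j'=(1-\theta_j)\,tb(u)$ for the positive sign and $\theta_j'=\theta_j\,tb(u)$ for the negative sign. By (5.1) and Lemma 5.4(a),
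$$
\theta_j'(x)\ge\vartheta/4\qquad\text{for almost every $x$ with }|\theta_j(x)-\tfrac12|\le\vartheta. \tag{5.8}
$$

**Lemma 5.5.** *There is $\kappa>0$ such that $\theta_j(x)>\frac12$ whenever $x\ge0$ and $j\le\kappa e^{2x}$.*

*Proof.* It suffices to consider large $x$. For small $\rho$, choose a number of order $\rho^{-2}$ of disjoint balls of radius $\rho$, centered on one flat face and meeting $\Gamma$ only in that face. Let $\psi_i$ be rescaled copies of a fixed radial bump function, one in each ball. For $q=\sum\gamma_i\psi_i$ with $\sum|\gamma_i|^2=1$, scaling gives
$$
\|\nabla_\Gamma q\|_\Gamma^2\asymp1,\qquad|q|_{1/2,\Gamma}^2\ge\kappa\rho,\qquad|q|_{2,\Omega}^2\le C/\rho .
$$
The middle bound follows by restricting the Slobodeckij integral to the individual discs.

For the negative sign, take $u=\nabla q$. Then $N(u)\le C\ell$, and the trace theorem gives $\hat D(u)\ge\kappa\rho$. For the positive sign, take $u=n_0\times\nabla q$, where $n_0$ is the normal of the face. Then $N(u)\le C/\rho$. Since $u_T$ is orthogonal to surface gradients, $\hat D(u)\ge\kappa/\ell$.

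If $\rho$ is a large fixed multiple of $\ell$, then $\hat D>N$ in both cases, on a subspace of $X/\mathcal G$ whose dimension is of order $\ell^{-2}$. ∎

### 5.3 The uniform error estimate

Let $h\le h_0$. All continuous and discrete eigenvalues are real: otherwise the eigenfunction would have $u_T=0$ and would solve the problem for every $\lambda$, contrary to Lemma 5.4(b). We list the eigenvalues of (3.2), repeated according to the dimension of the eigenspace, as
$$
\lambda_1^-\le\lambda_2^-\le\dots<0<\lambda_1^+\le\lambda_2^+\le\cdots,
$$
and those of (4.1) in the same way as $\lambda_{k,h}^\pm$. For coefficients equal to the identity near $\Gamma$, the existence of the two infinite sequences is due to Halla [2019].

**Theorem 5.6.** *Assume (H1) and (H2). Then $|\lambda_k^\pm|\asymp k^{\pm1/2}$. Moreover, there are $\kappa,C>0$, independent of $h$ and $k$, such that for $1\le k\le\kappa h^{-2}$ the discrete eigenvalues $\lambda_{k,h}^\pm$ exist and*
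$$
\frac{|\lambda_{k,h}^\pm-\lambda_k^\pm|}{|\lambda_k^\pm|}\le C\,(kh^2)^s .
$$

*Proof.* Fix a sign and let $x_0=\log t_0$. By Lemma 5.4(b), no $\theta_j$ or $\theta_{j,h}$ equals $\frac12$ on $(-\infty,x_0]$. Let $j_0$ be the number of $j$ with $\theta_j(x_0)>\frac12$.

By Lemma 5.5 and (5.8), $\theta_{j_0+k}$ takes the value $\frac12$ at exactly one point $x_k>x_0$. Therefore $\lambda_k^\pm=\pm e^{\pm x_k}$. Lemma 5.5 also gives
$$
e^{2|x_k|}\le C(j_0+k)\le Ck. \tag{5.9}
$$

For small $h$, Lemma 5.3 at $x_0$ shows that exactly $j_0$ of the numbers $\theta_{j,h}(x_0)$ exceed $\frac12$. The determinant of the discrete pencil is a nonzero polynomial in $\lambda$. Hence each monotone function $\theta_{j,h}$ takes the value $\frac12$ at most once. Consequently, a crossing of $\theta_{j_0+k,h}$ corresponds to $\lambda_{k,h}^\pm$.

Suppose that $he^{|x_k|}\le\kappa_0$ for a small fixed $\kappa_0$. On $|x-x_k|\le1$ we then have $h\le\ell$ and
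$$\eta\le\eta_k:=C_*(he^{|x_k|+1})^s.$$
We may also assume $\tau:=20\eta_k^2/\vartheta\le1$. For $j=j_0+k$, (5.8) yields
$$
\theta_j(x_k-\tau)\le\tfrac12-5\eta_k^2,\qquad\theta_j(x_k+\tau)\ge\tfrac12+5\eta_k^2 .
$$
By Lemma 5.3, $\theta_{j,h}(x_k-\tau)<\frac12<\theta_{j,h}(x_k+\tau)$. So $\lambda_{k,h}^\pm$ exists, and
$$
\big|\log(\lambda_{k,h}^\pm/\lambda_k^\pm)\big|\le\tau\le C(he^{|x_k|})^{2s}.
$$
With (5.9), this proves the error estimate.

Finally, apply the preceding paragraph to an auxiliary quasi-uniform mesh with $h\le\kappa_0e^{-|x_k|}\le Ch$. That discrete problem has at least $k$ eigenvalues. Their number is at most the rank of $b$ on $V_h$, which is $O(h^{-2})$. Thus $k\le Ce^{2|x_k|}$. Together with (5.9) and $x_k>x_0$, this gives $e^{x_k}\asymp k^{1/2}$. ∎

**Remark 5.1 (Optimality of the range).** On quasi-uniform meshes there are only $O(h^{-2})$ discrete eigenvalues, so the range of $k$ cannot be enlarged beyond a constant factor. For any prescribed relative tolerance, a mesh-independent fraction of them is accurate. On every admissible mesh, the theorem covers all discrete eigenvalues with $Ch\le|\lambda_h|\le(Ch)^{-1}$.

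## 6 Conclusions

We have shown that edge elements approximate the unmodified electromagnetic Steklov problem without spurious or missing eigenvalues. The trace-commuting projections required by the earlier conditional analysis do not exist. Their role is taken by two liftings, one preserving the curl and one preserving the trace, which stay close to the discrete space as $h/r\to0$.

In the self-adjoint, non-resonant case, a parameter-dependent lifting gave a relative error bound on the optimal range $k\lesssim h^{-2}$ of both branches. This bound is proved for fixed degree, and its exponent $s$ comes from a shift theorem. We have not determined the best exponent or the dependence on $r$.

## Appendix A. Proof of Lemma 4.1

Let $\Lambda_r=1+\log r$. We use two facts on reference elements.

- Polynomials of degree $r$ on a triangle $F$ satisfy $\|q\|_{\partial F}\le Cr\|q\|_F$ and $\|q\|_{L^\infty(F)}^2\le C\Lambda_r\|q\|_{1,F}^2$ [Schwab, 1998, Thm. 4.76].
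- Every continuous, facewise polynomial function $v$ of degree $r$ on the boundary of a tetrahedron $K$ has an extension in $\mathcal P_r$ with $H^1(K)$-norm at most $C\|v\|_{1/2,\partial K}$ [Muñoz-Sola, 1997].

*Step 1.* We claim that every $d\in Q_h|_\Gamma$ has an extension $v\in Q_h$ with
$$
\|\nabla v\|^2\le C(r\Lambda_r)^{1/2}\big(\|d\|_\Gamma+\delta\|d\|_{1,\Gamma}\big)\|d\|_{1,\Gamma}. \tag{A.1}
$$
Let $v_1$ be the piecewise linear Scott–Zhang interpolant of $Ed$, with boundary faces assigned to boundary vertices. Then $\|\nabla v_1\|^2\le C\|d\|_{1/2,\Gamma}^2\le C\|d\|_\Gamma\|d\|_{1,\Gamma}$. Its trace is a quasi-interpolant of $d$, so $e=d-v_1|_\Gamma$ satisfies
$$
\|e\|_\Gamma\le C\|d\|_\Gamma,\qquad\sum_{F\subset\Gamma}B_F^2\le C\|d\|_{1,\Gamma}^2,
$$
where $A_F=h_F^{-1}\|e\|_F$ and $B_F=A_F+\|\nabla_\Gamma e\|_F$.

Let $v_2\in Q_h$ have the Bernstein–Bézier coefficients of $e$ on $\Gamma$ and zero coefficients elsewhere. On a mesh triangle $T\not\subset\Gamma$, it is a combination, with coefficients $0$ or $\pm1$, of the functions
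$$H_S=\sigma_S^r\,(e\circ\pi_S).$$
Here $S$ runs over the edges and vertices of $T$ contained in $\Gamma$. The function $\sigma_S$ is the sum of the barycentric coordinates belonging to $S$, and $\pi_S$ maps to $S$ by dividing these coordinates by $\sigma_S$.

Rescale to unit size, and let $F\subset\Gamma$ be a boundary triangle containing $S$. For an edge, integration in $\sigma_S$ gives
$$
\|H_S\|_T^2\le Cr^{-1}\|e\|_S^2,\qquad\|\nabla H_S\|_T^2\le C\big(r\|e\|_S^2+r^{-1}\|e'\|_S^2\big).
$$
For a vertex, the corresponding bounds are $Cr^{-2}|e(S)|^2$ and $C|e(S)|^2$. On edges, $\|e\|_S^2\le CA_FB_F$ and $\|e'\|_S\le CrB_F$. At vertices, $|e(S)|^2\le C\Lambda_rB_F^2$. Consequently,
$$
\|H_S\|_T\le C\Lambda_r^{1/2}(A_F+B_F/r),\qquad\|H_S\|_{1,T}\le Cr^{1/2}B_F .
$$
The same bounds hold for $e$ itself on $T=F$.

On each tetrahedron, replace $v_2$ by the Muñoz-Sola extension of its trace. Use $\|\cdot\|_{1/2,\partial K}^2\le C\|\cdot\|_{\partial K}\|\cdot\|_{1,\partial K}$ and scale back. The resulting $\tilde v_2\in Q_h$ satisfies
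$$
\|\nabla\tilde v_2\|_K^2\le C(r\Lambda_r)^{1/2}\Big(\sum_F(\|e\|_F+\delta B_F)\Big)\Big(\sum_FB_F\Big),
$$
where $F$ runs over the boundary triangles meeting $K$. Summation and the Cauchy–Schwarz inequality give (A.1) for $v=v_1+\tilde v_2$.

*Step 2.* Let $\|g\|_{1,\Gamma}=1$. Extend $w=Eg\in H^{3/2}(\Omega)$ to $\mathbb R^3$, and convolve with an even mollifier of width $\delta$. The result $w_\delta$ satisfies
$$
\|w-w_\delta\|_{j,\Omega}\le C\delta^{3/2-j}\quad(j=0,1),\qquad\|w_\delta\|_{\sigma,\Omega}\le C\delta^{3/2-\sigma}\quad(\tfrac32\le\sigma\le2).
$$
By (4.3), also $\|w-\Pi w_\delta\|_{j,\Omega}\le C\delta^{3/2-j}$ for $j=0,1$.

Put $d=g-(\Pi w_\delta)|_\Gamma$. The multiplicative trace inequality gives $\|d\|_\Gamma\le C\delta$. The trace theorem with $\sigma=\frac32+\frac1{12}$ and (4.3) give $\|d\|_{1,\Gamma}\le C\delta^{-1/12}$. Since $r\le\operatorname{diam}(\Omega)/\delta$, we have $(r\Lambda_r)^{1/2}\le C\delta^{-7/12}$. The extension $v$ of $d$ from (A.1) thus satisfies $\|\nabla v\|^2\le C\delta^{1/4}$, and $q_h=\Pi w_\delta+v$ has the required properties. ∎
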